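# Recurrence of zero-drift random walks with direction-dependent covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgiou, Menshikov, Mijatović and Wade classified zero-drift random walks in $\mathbb R^d$ whose increment covariance has a limit $a(u)$ in each direction $u$. They assumed that the radial and total variances do not depend on $u$. We remove this assumption when $a$ is continuous, when $a$ is constant on polyhedral cones, and, for $d\le3$, when $a$ is uniformly elliptic and continuous almost everywhere. The sign of a single index decides between transience and recurrence, and the critical case is recurrent under logarithmic rate conditions. For continuous $a$ these conditions are sharp: at the threshold there are two Markov chains with bounded jumps, zero drift and the same covariance function, one transient and one recurrent.

## 1. Introduction

Let $d\ge2$, let $S$ be the unit sphere in $\mathbb R^d$, and put $\hat x=x/|x|$, with $\hat0$ arbitrary. Let $(X_n)$ be adapted to a filtration $(\mathcal F_n)$, with $X_0$ deterministic. Write $\Delta_n=X_{n+1}-X_n$ and $M_n=\mathbb E[\Delta_n\Delta_n^\top\mid\mathcal F_n]$. We assume throughout that the following hold a.s. for all $n$.

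**(H1)** $\mathbb E[\Delta_n\mid\mathcal F_n]=0$, $\ \mathbb E[|\Delta_n|^p\mid\mathcal F_n]\le B_0$ and $\operatorname{tr}M_n\ge v_0$, for constants $p>2$, $B_0<\infty$, $v_0>0$.

**(H2)** $\|M_n-a(\hat X_n)\|\le\varepsilon(|X_n|)$, where $a$ maps $S$ to the positive definite matrices and $\varepsilon(r)\downarrow0$ as $r\to\infty$.

For Markov chains these are assumptions (A0)–(A3) of [GMMW]. We do not assume the Markov property. We call $X$ *transient* if $|X_n|\to\infty$ a.s., and *recurrent* if $\liminf|X_n|\le r_0$ a.s. for some constant $r_0$.

### Previous results

The main theorem of [GMMW] assumes in addition:

**(G)** $u\cdot a(u)u=U$ and $\operatorname{tr}a(u)=V$ are independent of $u\in S$.

It gives transience if $V>2U$ and recurrence if $V<2U$. It also gives recurrence if $V=2U$ and $\varepsilon$ decays polynomially. Condition (G) reduces the problem to Lamperti's one-dimensional theory for $|X_n|$; see [MPW] for that theory and its logarithmic refinements. The later invariance principle [GMW] also assumes (G).

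Without (G), the results I know for walks are sufficient conditions. Peres, Popov and Sousi [PPS] prove transience under a trace condition on the covariances. They also prove that a particular walk on $\mathbb Z^d$, whose step law is constant on polyhedral cones, is recurrent for large values of its parameter. See also [MPW, Chapter 4].

For *diffusions* with scale-invariant coefficients, criteria involving an invariant measure on the sphere are known from work of Williams [Wi], Pinsky [Pi] and DeBlassie [DB]. DeBlassie resolves the critical case in some special planar situations. Bass and Pardoux [BP] proved uniqueness for diffusions with coefficients constant on polyhedra. Theorem 3 below shows that the critical behaviour of a walk cannot in general be read off from its limiting coefficients.

### Results

For $\varphi\in C^\infty(S)$ put
$$F_\varphi(x)=\log|x|+\varphi(\hat x),\qquad Q_\varphi(u)=D^2F_\varphi(u)\quad(u\in S).$$
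Thus $D^2F_\varphi(x)=|x|^{-2}Q_\varphi(\hat x)$ and $Q_0(u)=I-2uu^\top$. Define
$$\lambda_-(a)=\sup_\varphi\inf_{u\in S}\operatorname{tr}\big(a(u)Q_\varphi(u)\big),\qquad \lambda_+(a)=\inf_\varphi\sup_{u\in S}\operatorname{tr}\big(a(u)Q_\varphi(u)\big).$$
At a maximum point of $\varphi-\psi$ we have $Q_\varphi\le Q_\psi$, so $\lambda_-\le\lambda_+$. When they are equal we write $\lambda(a)$ for the common value. Under (G), taking $\varphi=0$ gives $\lambda(a)=V-2U$.

A symmetric matrix is *$\nu$-elliptic* if its eigenvalues lie in $[\nu,\nu^{-1}]$. In each of the following classes we require all $a(u)$ to be $2\nu$-elliptic for some $\nu\in(0,1/4]$. In the first class this is automatic.

* **(C)** $a$ is continuous.
* **(P)** There is a finite family $\mathcal H$ of hyperplanes through $0$ such that $a(\hat x)$ is constant on each *cell*, meaning each component of $\mathbb R^d\setminus\bigcup\mathcal H$. Nothing further is required on the hyperplanes.
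* **(R)** $d\le3$ and $a$ is continuous at almost every point of $S$.

Let $\operatorname{osc}(u,h)$ be the diameter of $\{a(v):|v-u|<h\}$, and put
$$\omega(h)=\sup_{u\in S}\operatorname{osc}(u,h),\qquad \omega_1(h)=\int_S\operatorname{osc}(u,h)\,du .$$

**Theorem 1.** *Assume (H1), (H2) and one of (G), (C), (P), (R). Then $\lambda_-(a)=\lambda_+(a)$. If $\lambda(a)>0$ then $X$ is transient, and if $\lambda(a)<0$ then $X$ is recurrent. If $\lambda(a)=0$, then $X$ is recurrent provided that:*

* *in case (G), $\varepsilon(r)=o(1/\log r)$;*
* *in case (C), $\varepsilon(r)=o(1/\log r)$ and $\omega(h)=o(1/|\log h|)$;*
* *in case (P), $\varepsilon(r)=O((\log r)^{-K})$;*
* *in case (R), $\varepsilon(r)=O((\log r)^{-K})$ and $\omega_1(h)=O(|\log h|^{-K})$.*

*Here $K<\infty$ depends only on $d$, $\nu$ and, in case (P), $\mathcal H$.*

The new cases are (C), (P) and (R). Case (G) is essentially known, and is included so that the theorem contains that of [GMMW].

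For smooth $a$, the index is the average of $\operatorname{tr}a(u)-2u\cdot a(u)u$ against an invariant measure on $S$ (Section 3). In the plane it is explicit. Let $a_{rr},a_{r\theta},a_{\theta\theta}$ be the entries of $a$ in the orthonormal polar frame $(e_r,e_\theta)$, and put $k=a_{r\theta}/a_{\theta\theta}$. In case (R) with $d=2$,
$$\lambda(a)=\frac{\int_0^{2\pi}g\,(1-a_{rr}/a_{\theta\theta})\,d\theta}{\int_0^{2\pi}g/a_{\theta\theta}\,d\theta},\qquad g(\theta)=\int_{\theta-2\pi}^{\theta}\exp\Big(-2\int_s^\theta k\Big)ds. \tag{1.1}$$

**Corollary 2.** *Consider a walk whose step law depends only on which face, of any dimension, of a finite arrangement of hyperplanes through $0$ contains its position. Suppose each law has mean zero, invertible covariance and a moment of order $p>2$. Then the walk is transient if $\lambda(a)>0$ and recurrent otherwise.*

*In particular, if $d=2$, the cells are the four quadrants and the covariance in each quadrant is diagonal, then the walk is always recurrent.*

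The first statement applies to the walk of [PPS] for every value of its parameter.

**Theorem 3.** *For $d=2$ there is a continuous $a$, with $\lambda(a)=0$ and $\omega(h)=O(1/|\log h|)$, that has the following property. There are two Markov chains with bounded jumps, zero drift and covariance exactly $a(\hat x)$ at every state $x$, one transient and the other recurrent.*

The condition on $\varepsilon$ in case (C) is also sharp, and some regularity of $a$ is necessary for any classification; see Section 6. I do not claim that $K$ is optimal.

The main difficulty is that, for rough $a$, the natural Lyapunov function is not smooth enough for a Taylor expansion. Even $W^{2,t}$ estimates can fail for piecewise constant coefficients [DK]. We therefore use a different smooth test function on each range of scales. A minimax argument produces these functions from a stability estimate for $\lambda$. In case (P), that estimate is a quantitative counterpart of the Bass–Pardoux theorem.

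Constants $c,C>0$ may change from line to line.

## 2. Lyapunov functions

We may assume $p\le3$. Put $\kappa=(p-2)/2$. The first lemma is standard.

**Lemma 4.** *We have $\limsup|X_n|=\infty$ a.s. Suppose that $f>0$ is continuous and that $\mathbb E[f(X_{n+1})\mid\mathcal F_n]\le f(X_n)$ whenever $|X_n|>R$. If $f\to\infty$ at infinity, then $X$ is recurrent. If $f\to0$ at infinity, then $X$ is transient.*

*Proof.* Let $\tau$ be the exit time from the ball of radius $R'>|X_0|$, and let $t=\mathbb E(n\wedge\tau)$. Then
$$v_0t\le\mathbb E|X_{n\wedge\tau}|^2\le2R'^2+2\,\mathbb E\max_{j<n\wedge\tau}|\Delta_j|^2\le2R'^2+2(B_0t)^{2/p}.$$
So $t$ is bounded in $n$, and $\tau<\infty$ a.s. This proves the first claim.

Suppose $f\to\infty$. Start $f(X_n)$ at any time and stop it when $|X_n|\le R$. This positive supermartingale converges, so by the first claim it is stopped a.s.

Suppose $f\to0$. Then $f(X_n)\wedge\min_{|x|\le R}f(x)$ is a positive supermartingale with lower limit $0$, so it tends to $0$. ∎

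Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Given $\varphi$, put
$$\bar F(x)=\chi(|x|)F_\varphi(x)+2+\|\varphi\|_\infty\ge1,\qquad \Gamma_n=|X_n|^2\,\nabla F_\varphi(X_n)\cdot M_n\nabla F_\varphi(X_n).$$

**Lemma 5.** *Let $\Psi$ have bounded derivatives of orders $1,2,3$ on $[1,\infty)$, and let $f=\Psi\circ\bar F$. When $r=|X_n|\ge2$,*
$$\mathbb E[f(X_{n+1})-f(X_n)\mid\mathcal F_n]=\frac{\Psi'(\bar F)\operatorname{tr}(M_nQ_\varphi(\hat X_n))+\Psi''(\bar F)\Gamma_n}{2r^2}+O\Big(\frac{(1+\|\varphi\|_{C^3})^3}{r^{2+\kappa}}\Big), \tag{2.1}$$
*where $\bar F=\bar F(X_n)$ and the implied constant does not depend on $\varphi$.*

*Proof.* With $N=C(1+\|\varphi\|_{C^3})^3$ we have $\|D^jf(x)\|\le N(1+|x|)^{-j}$ for $j=1,2,3$. Consider the remainder in the second-order Taylor expansion of $f(x+\Delta)$ about $x$, where $|x|=r$.

If $|\Delta|\le r/2$, the remainder is at most $CN(|\Delta|/r)^3\le CN(|\Delta|/r)^p$. If $|\Delta|>r/2$, bound each term separately, using $|f(y)-f(0)|\le N\log(1+|y|)$. This gives the bound $CN(|\Delta|/r)^p\log r$. Now take expectations and use (H1). ∎

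**Lemma 6.** *If $\lambda_-(a)>0$ then $X$ is transient. If $\lambda_+(a)<0$ then $X$ is recurrent.*

*Proof.* In the first case, by (H2), some fixed $\varphi$ satisfies $\operatorname{tr}(M_nQ_\varphi(\hat X_n))\ge c$ for large $|X_n|$. Also $\Gamma_n$ is bounded. Take $\Psi(t)=e^{-\gamma t}$ with $\gamma\in(0,\kappa)$ small. The main term of (2.1) is at most $-cr^{-2-\gamma}$ and dominates the error, so Lemma 4 applies.

In the second case take $\varphi$ with $\operatorname{tr}(M_nQ_\varphi(\hat X_n))\le-c$ for large $|X_n|$, and take $\Psi(t)=t$. ∎

For the critical case, the test function may depend on the scale.

**Lemma 7.** *Suppose that for each large integer $T$ there is $\varphi_T$ with $\|\varphi_T\|_\infty\le C$ and $\|\varphi_T\|_{C^3}\le Ce^{\kappa T/12}$ such that, whenever $|X_n|\ge e^{T/2}$,*
$$\operatorname{tr}(M_nQ_{\varphi_T}(\hat X_n))\le\eta_T/T\qquad\text{and}\qquad\Gamma_n\ge c .$$
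*Here $\Gamma_n$ is formed with $\varphi_T$, and $\eta_T\to0$ is deterministic. Then $X$ is recurrent.*

*Proof.* Put $\ell(x)=\max(1,\log|x|)$. The function $\bar F_T$ built from $\varphi_T$ satisfies $|\bar F_T-\ell|\le C$ uniformly in $T$.

Apply (2.1) with $\Psi(t)=\sqrt t$. When $T/2<\ell(X_n)<2T$ and $T$ is large, the main term is at most $-cr^{-2}T^{-3/2}$. The error is at most $Cr^{-2}e^{-\kappa T/4}$. So $\bar F_T(X_n)^{1/2}$ has negative drift in this region for all $T\ge T_0$, where $T_0$ is a large integer.

Let $\sigma$ be a finite stopping time, and work on the event $\lfloor\ell(X_\sigma)\rfloor=T\ge T_0$. Let $\sigma'$ be the next time at which $\ell(X_n)\notin(T/2,2T)$. It is finite by Lemma 4. Put
$$\zeta=\big(\ell(X_{\sigma'})/\ell(X_\sigma)\big)^{1/4}.$$
Optional stopping for positive supermartingales gives $\mathbb E[\zeta^2\mid\mathcal F_\sigma]\le1+CT^{-1/2}$. Either $\zeta^4\le\frac12$ or $\zeta^4\ge\frac32$, so $|\zeta-1|\ge\frac1{10}$. Since $2\zeta=1+\zeta^2-(\zeta-1)^2$, after increasing $T_0$ we have
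$$\mathbb E[\zeta\mid\mathcal F_\sigma]\le399/400 .$$
Set $\sigma_0=n$ and $\sigma_{j+1}=\sigma_j'$, continuing as long as $\ell(X_{\sigma_j})\ge T_0$. As $\ell\ge1$,
$$\mathbb P\big(\ell(X_{\sigma_j})\ge T_0\text{ for all }j\le k\mid\mathcal F_n\big)\le\ell(X_n)^{1/4}(399/400)^k.$$
Hence, after every time $n$, the walk a.s. visits $\{\ell<T_0\}$. ∎

## 3. Smooth coefficients and stability of the index

We use the following classical estimates for $Lw=f$ in the unit ball $B_1\subset\mathbb R^n$. Here $L$ has smooth uniformly elliptic leading coefficients, bounded first-order coefficients and no zeroth-order term. Unless stated otherwise, the constants depend only on $n$, the ellipticity and the bound on the coefficients.

* **(E1) Aleksandrov's estimate** [GT, Theorem 9.1]. If $Lw\le f$, then $\inf_{B_1}w\ge\inf_{\partial B_1}w-C\|f\|_{L^n}$.
* **(E2) Krylov–Safonov estimates** [GT, §§9.7–9.9]. For some $\beta>0$, $\|w\|_{C^\beta(B_{1/2})}\le C(\|w\|_\infty+\|f\|_\infty)$. If $w\ge0$, Harnack's inequality $\sup_{B_{1/2}}w\le C(\inf_{B_{1/2}}w+\|f\|_\infty)$ holds. Bounds on $\|f\|_\infty$ and on a Hölder norm of the boundary values give a Hölder bound on $\overline{B_1}$, possibly with a smaller exponent.
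* **(E3) Second derivative estimates.** For $1<t<\infty$, $\|w\|_{W^{2,t}(B_{1/2})}\le C(\|w\|_\infty+\|f\|_\infty)$, where $C$ also depends on $t$ and on the modulus of continuity of the leading coefficients [GT, Theorem 9.11]. For $t>n$ this bounds $\nabla w$. If $n=2$, there is $t>2$, depending only on the ellipticity, for which $C$ does not depend on the modulus of continuity [Ca].

Let $b$ be a smooth $\nu$-elliptic matrix field on $S$. Then
$$A_b\varphi=\operatorname{tr}\big(b\,(Q_\varphi-Q_0)\big)$$
is an elliptic operator on $S$ without zeroth-order term. In standard charts its ellipticity and coefficients are controlled by $\nu$ and $d$. It has a unique invariant probability measure $\pi_b$. By the Fredholm alternative, for smooth $f$ the equation $A_b\psi=f$ has a smooth solution exactly when $\int f\,d\pi_b=0$.

So there is a smooth $\varphi_b$, with $\min\varphi_b=0$, for which $\operatorname{tr}(bQ_{\varphi_b})$ is constant. The constant must equal both $\lambda_-(b)$ and $\lambda_+(b)$. Thus
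$$\operatorname{tr}(bQ_{\varphi_b})=\lambda(b)=\int_S\operatorname{tr}(bQ_\psi)\,d\pi_b\qquad\text{for every }\psi\in C^\infty(S). \tag{3.1}$$
Taking $\psi=0$ gives $|\lambda(b)|\le C$. Harnack's inequality along a chain of charts then gives
$$\|\varphi_b\|_\infty\le C_0=C_0(d,\nu). \tag{3.2}$$

For $d\ge3$ and smooth $f$ we also have
$$\Big|\int f\,d\pi_b\Big|\le C\|f\|_{L^{d-1}(S)}. \tag{3.3}$$
To see this, assume $\bar f=\int f\,d\pi_b\ge0$ and solve $A_b\psi=f-\bar f$. Take a chart $\{|y|\le1\}$ centred at a minimum point of $\psi$; there $A_b|y|^2\le C_1$. The function $w=\psi+\bar f|y|^2/C_1$ satisfies $A_bw\le f$, and its boundary values are at least $w(0)+\bar f/C_1$. Now apply (E1).

**The planar formula.** For $d=2$, a computation in polar coordinates gives
$$\operatorname{tr}(aQ_\varphi)=a_{\theta\theta}(\varphi''-2k\varphi')+a_{\theta\theta}-a_{rr}. \tag{3.4}$$
Let $a$ be measurable and uniformly elliptic. The function $g$ in (1.1) is positive, periodic and Lipschitz, and
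$$g'+2kg=1-e^{-2J}\quad\text{a.e.},\qquad J=\int_0^{2\pi}k. \tag{3.5}$$
Integration by parts gives $\int g(\varphi''-2k\varphi')=0$. So, for every $\varphi$, the right side of (1.1) is the average of $\operatorname{tr}(aQ_\varphi)$ with weight $g/a_{\theta\theta}$. It therefore lies in $[\lambda_-(a),\lambda_+(a)]$. This proves (1.1) whenever $\lambda_-=\lambda_+$, and in particular for smooth fields.

**Stability.** For $h>0$ and $0\le\delta\le\nu$, let $\mathcal N(h,\delta)$ be the set of smooth symmetric matrix fields $b$ on $S$ such that
$$\operatorname{dist}\big(b(u),\operatorname{conv}\{a(v):|v-u|<h\}\big)\le\delta\qquad\text{for all }u\in S.$$
These fields are $\nu$-elliptic. Put
$$\operatorname{gap}(h,\delta)=\sup\{\lambda(b)-\lambda(b'):b,b'\in\mathcal N(h,\delta)\}.$$

**Proposition 8.** *For small $h$ and $\delta$,*
$$\operatorname{gap}(h,\delta)\le\begin{cases}C(\omega(h)+\delta)&\text{in case (C)},\\ C(\omega_1(h)+\delta)^\alpha&\text{in case (R)},\\ C(h+\delta)^\alpha&\text{in case (P)},\end{cases}$$
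*where $\alpha>0$ depends only on $d$, $\nu$ and, in case (P), $\mathcal H$. In each case the bound tends to $0$ as $h,\delta\to0$.*

*Proof in cases (C) and (R).* Every $b\in\mathcal N(h,\delta)$ satisfies $\|b(u)-a(u)\|\le\operatorname{osc}(u,h)+\delta$. In case (R), $\omega_1(h)\to0$ by dominated convergence.

If $d=2$, formula (1.1) shows that $\lambda$ is Lipschitz in the $L^1$ norm on smooth $\nu$-elliptic fields, which suffices. If $d\ge3$, then (3.1) and (3.3) give, for any smooth $\nu$-elliptic $b$ and $b'$,
$$|\lambda(b)-\lambda(b')|=\Big|\int\operatorname{tr}\big((b-b')Q_{\varphi_{b'}}\big)d\pi_b\Big|\le C\big\|\operatorname{tr}\big((b-b')Q_{\varphi_{b'}}\big)\big\|_{L^{d-1}}.$$

In case (C), obtain $b'$ by averaging $u\mapsto a(Ru)$ over rotations $R$ near the identity, with a smooth weight. Then $b'$ is smooth, is as close to $a$ as we wish, and inherits the modulus of continuity of $a$. By (3.2) and (E3), $Q_{\varphi_{b'}}$ is bounded in $L^{d-1}$ independently of the weight. So $|\lambda(b)-\lambda(b')|\le C\|b-b'\|_\infty$. Comparing two members of $\mathcal N(h,\delta)$ with this $b'$ proves the claim.

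In case (R) with $d=3$, the sphere is two-dimensional. So (E3) bounds $Q_{\varphi_{b'}}$ in $L^t$ for some $t>2$, uniformly in $b'$. With $1/s=1/2-1/t$, Hölder's inequality gives
$$|\lambda(b)-\lambda(b')|\le C\|b-b'\|_{L^s}\le C\|b-b'\|_{L^1}^{1/s}.\qquad∎$$

Case (P) is proved in Section 5.

## 4. Smooth test functions and the proof of Theorem 1

The next lemma is a dual form of Krylov's method of shaking the coefficients [Kr]. It uses no regularity of $a$.

**Lemma 9.** *Let $a$ be $2\nu$-elliptic. Let $h>0$ and $\delta\ge0$ satisfy $\delta+h/\nu\le\nu$, and put $\mathcal N=\mathcal N(h,\delta+h/\nu)$. There are $\varphi^\pm\in C^\infty(S)$ with $\|\varphi^\pm\|_\infty\le C_0$ and $\|\varphi^\pm\|_{C^3}\le Ch^{-3}$ such that*
$$\operatorname{tr}(MQ_{\varphi^+}(u))\le\sup_{b\in\mathcal N}\lambda(b)+h,\qquad \operatorname{tr}(MQ_{\varphi^-}(u))\ge\inf_{b\in\mathcal N}\lambda(b)-h$$
*for all $u\in S$ and all symmetric $M$ with $\|M-a(u)\|\le\delta$.*

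*Proof.* Choose a smooth probability density $k_h$ on $SO(d)$ that is positive near $I$ and supported in $\{\|R-I\|<h/2\}$. Choose it so that its derivatives of order $j\le3$ have $L^1$ norm at most $Ch^{-j}$. Put $\psi^h(u)=\int\psi(Ru)k_h(R)\,dR$.

By invariance of Haar measure, derivatives can be moved onto $k_h$, so $\|\psi^h\|_{C^3}\le Ch^{-3}\|\psi\|_\infty$. Since $\log|x|$ is rotation invariant,
$$Q_{\psi^h}(u)=\int R^\top Q_\psi(Ru)R\;k_h(R)\,dR. \tag{4.1}$$

Let $\mathcal K$ be the closure of $\{(u,M):\|M-a(u)\|\le\delta\}$, a compact set. For a probability measure $\mu$ on $\mathcal K$ and a smooth $\psi$ with $\|\psi\|_\infty\le C_0$, put
$$I(\psi,\mu)=\int\operatorname{tr}(MQ_{\psi^h}(u))\,\mu(du,dM).$$
This function is bounded, and is affine and continuous in each variable. Both variables range over convex sets, and the set of measures is weakly compact. By the minimax theorem [Si],
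$$\inf_\psi\max_\mu I(\psi,\mu)=\max_\mu\inf_\psi I(\psi,\mu).$$
To obtain $\varphi^+$, it is therefore enough to show that $\inf_\psi I(\psi,\mu)\le\sup_{\mathcal N}\lambda$ for each $\mu$. Since $I$ is bounded, we may assume that $\mu$ has full support, by mixing in a small multiple of a measure that does.

Let $(u,M)$ have law $\mu$, and let $R$ be independent of it with density $k_h$. The map $R\mapsto Ru$ is a submersion onto $S$. Hence $Ru$ has a smooth density, which is strictly positive because $\mu$ has full support. For the same reason
$$b(v)=\mathbb E[RMR^\top\mid Ru=v]$$
is smooth, being a ratio of smooth densities. We have $|Ru-u|<h/2$ and $\|RMR^\top-M\|\le h/\nu$, so $b\in\mathcal N$. By (3.2) we may take $\psi=\varphi_b$. Then (4.1) and (3.1) give
$$I(\varphi_b,\mu)=\mathbb E\operatorname{tr}\big(b(Ru)Q_{\varphi_b}(Ru)\big)=\lambda(b).$$
This proves the required bound. Applying the same argument to $-I$ gives $\varphi^-$. ∎

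**Proof of Theorem 1.** In cases (C), (P) and (R), Lemma 9 with $\delta=0$ gives
$$\lambda_+(a)-\lambda_-(a)\le\operatorname{gap}(h,h/\nu)+2h.$$
This tends to $0$ by Proposition 8. So $\lambda(a)$ exists in all four cases, and Lemma 6 covers $\lambda(a)\ne0$.

Suppose $\lambda(a)=0$. In case (G), apply Lemma 7 with $\varphi_T=0$. Indeed $\operatorname{tr}(M_nQ_0(\hat X_n))=O(\varepsilon(|X_n|))$, and $\Gamma_n\ge U/2$ for large $|X_n|$.

In the other cases put $h=e^{-\kappa T/36}$ and $\delta=\varepsilon(e^{T/2})$, and let $\varphi_T$ be the function $\varphi^+$ of Lemma 9. The existence of $\varphi^-$ shows that $\inf_{\mathcal N}\lambda\le\lambda(a)+h=h$. Hence, when $|X_n|\ge e^{T/2}$,
$$\operatorname{tr}(M_nQ_{\varphi_T}(\hat X_n))\le\operatorname{gap}(h,\delta+h/\nu)+2h.$$
By Proposition 8 and the rate conditions, this is $o(1/T)$ if we take $K>1/\alpha$. Finally, $M_n\ge\nu I$ there and $x\cdot\nabla F_{\varphi_T}(x)=1$, so $\Gamma_n\ge\nu$. Lemma 7 gives recurrence. ∎

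**Proof of Corollary 2.** The first statement is case (P) with $\varepsilon(r)=0$ for $r>0$.

Where $a$ is constant in Cartesian coordinates, $a_{r\theta}'=a_{\theta\theta}-a_{rr}$ and $a_{\theta\theta}'=-2a_{r\theta}$. Hence $1-a_{rr}/a_{\theta\theta}=k'-2k^2$ in each quadrant. For diagonal covariances $k$ tends to $0$ at the axes, so it extends continuously across them. By (3.5), the numerator in (1.1) equals
$$\int g(k'-2k^2)=-\int k(g'+2kg)=-J(1-e^{-2J})\le0.\qquad∎$$

## 5. Polyhedral coefficients

We now prove case (P) of Proposition 8. As in [BP], we use induction on the codimension of the singularity. The diffusion may return many times to a thin tube around the singular set. The key point is that solutions oscillate so little across the tube that the accumulated error is still a positive power of its radius.

### 5.1 A comparison estimate

Let $\mathcal H$ be a finite family of hyperplanes through $0$. Its *rank* $m$ is the codimension of their intersection, with $m=0$ for the empty family. Write points as $(y,z)$, where $z$ lies in the intersection and $y\in\mathbb R^m$ is orthogonal to it.

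Let $a$ be a $\nu$-elliptic matrix function on $\mathbb R^d$ that is constant on each cell. Let $a_h$ be its convolution with a standard mollifier supported in $B(0,h)$. Then $a_h$ depends only on $y$, and $a_h(sx)=a_{h/s}(x)$. Write $L_b=\operatorname{tr}(bD^2)$. On a given open set we use two definitions.

* A smooth field $b$ is *$h$-admissible* if it is $\nu$-elliptic, and $\|b-a\|\le h$ at points whose distance from $\bigcup\mathcal H$ exceeds $h$.
* A smooth function $w$ is *normalised* if $|w|\le1$ and $\|L_{a_h}w\|_{C^2}\le1$.

Let $\xi_t=(Y_t,Z_t)$ be the diffusion with generator $L_b$, and let $\tau$ be its exit time from an open set $\Omega$. Define
$$\mathcal E_x(w,\Omega)=\mathbb E_x\Big[w(\xi_\tau)-w(x)-\int_0^\tau L_{a_h}w(\xi_t)\,dt\Big]=\mathbb E_x\int_0^\tau(L_b-L_{a_h})w(\xi_t)\,dt .$$

**Proposition 10.** *There are $\alpha\in(0,1]$ and $C$, depending only on $d$, $\nu$ and $\mathcal H$, with the following property. Let $x\in\mathbb R^d$ and $0<h\le1$. On $B(x,1)$, let $b$ be $h$-admissible and let $w$ be normalised. Then $|\mathcal E_x(w,\Omega)|\le Ch^\alpha$ for every open $\Omega$ with $x\in\Omega\subset B(x,\frac1{10})$.*

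We use two consequences of Itô's formula. First, the expected time for a coordinate of $\xi$ to leave an interval of length $R$ is at most $CR^2$. Second, the expected squared displacement between two stopping times is comparable to the expected time elapsed. In particular, suppose the path up to its exit from a set of diameter at most $2$ is cut at stopping times. Then the expected number of pieces with displacement at least $s$ is at most $Cs^{-2}$.

**Chaining.** Proposition 10 has the following consequence. Let $\Omega$ have diameter at most $2$, and let $h\le s\le1$. Suppose $b$ is $h$-admissible and $w$ is normalised on the $s$-neighbourhood of $\Omega$. Then
$$|\mathcal E_x(w,\Omega)|\le Cs^{-2}(h/s)^\alpha\qquad(x\in\Omega). \tag{5.1}$$
Indeed, cut the path at successive exits from $\Omega\cap B(x',s/10)$, where $x'$ is the starting point of the current piece. By rescaling and the strong Markov property, each piece contributes at most $C(h/s)^\alpha$ in conditional expectation. The expected number of pieces is at most $Cs^{-2}$.

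### 5.2 Escape probabilities and oscillation

Let $m\ge2$, and let $\mathcal L=\operatorname{tr}(\tilde a(y)D^2)$ be any operator on $\mathbb R^m$ with smooth $\nu$-elliptic coefficients. For $R\ge4r$, let $G_{r,R}$ solve $\mathcal LG=0$ in $\{r<|y|<R\}$, with value $0$ on the inner sphere and $1$ on the outer sphere. Put
$$q(r,R)=\max_{|y|=2r}G_{r,R}(y).$$
Spheres in $\mathbb R^m$ are connected, so Harnack's inequality applies along them.

**Lemma 11.** *The following hold, with positive constants $c,C,K_0,\gamma$ depending only on $m$ and $\nu$.*

1. *$q(r,R)\ge c(r/R)^{1-\nu^2}$.*
2. *$q(r,R')\ge c\,q(r,R)\,q(R,R')$ if $R\ge4r$ and $R'\ge4R$.*
3. *If $g$ is continuous on $\overline{B_R}$, $\mathcal Lg=0$ in $B_R$ and $R\ge2K_0r$, then*
$$\operatorname{osc}_{B_r}g\le C(r/R)^\gamma\,q(r,R)\operatorname{osc}_{B_R}g .$$

*Proof.* (1) For $\vartheta=1-\nu^2$ we have $\mathcal L|y|^\vartheta\ge\vartheta|y|^{\vartheta-2}(\nu-(1-\vartheta)/\nu)=0$. By the maximum principle, $G_{r,R}\ge(|y|^\vartheta-r^\vartheta)/(R^\vartheta-r^\vartheta)$.

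(2) We have $G_{r,R'}\ge G_{R,R'}$ on $\{|y|=2R\}$. By Harnack's inequality, $G_{r,R'}\ge c\,q(R,R')$ on $\{|y|=R\}$. Hence $G_{r,R'}\ge c\,q(R,R')G_{r,R}$ in $\{r<|y|<R\}$.

(3) We may assume $g(0)=0$ and $\operatorname{osc}_{B_R}g=1$. Write $\varpi=\operatorname{osc}_{B_r}g$ and $G=G_{r,R}$. Let $t=K_0r$, with $K_0\ge4$.

The Hölder estimate gives $\varpi\le CK_0^{-\beta}\sup_{B_{t/2}}|g|$. Harnack's inequality for $\sup_{B_t}g-g$ and for $g-\inf_{B_t}g$ gives
$$\sup_{B_{t/2}}|g|\le C\min\Big(\sup_{B_t}g,\,-\inf_{B_t}g\Big).$$
So we can fix $K_0$ such that, on $\{|y|=t\}$, the function $g$ takes a value $\ge2\varpi$ and a value $\le-2\varpi$.

Let $g_1$ solve $\mathcal Lg_1=0$ in $\{r<|y|<R\}$, with $g_1=0$ on the inner sphere and $g_1=g$ on the outer sphere. Then $|g-g_1|\le\varpi$. Let $m_s$ and $M_s$ be the minimum and maximum of $g_1/G$ on $\{|y|=s\}$. Harnack's inequality gives $G\le Cq(r,R)$ on $\{|y|=t\}$, so
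$$M_t-m_t\ge c\,\varpi/q(r,R). \tag{5.2}$$

For $4r\le s\le R$, the solutions $M_sG-g_1$ and $g_1-m_sG$ are nonnegative in $\{r<|y|<s\}$, by the maximum principle. In particular $M_s-m_s$ is nondecreasing in $s$. Their sum is $(M_s-m_s)G$, so one of them is at least half of this at some point of $\{|y|=s/2\}$. By Harnack's inequality for that solution and for $G$, it is at least $c(M_s-m_s)G$ on the whole of that sphere. Thus
$$M_{s/2}-m_{s/2}\le(1-c)(M_s-m_s).$$
Since $M_R-m_R\le1$, iteration gives $M_t-m_t\le C(r/R)^\gamma$. Combine this with (5.2). ∎

### 5.3 Proof of Proposition 10

We may assume that $h$ is small, since always $|\mathcal E_x(w,\Omega)|\le C$. Write $f=L_{a_h}w$ and $x=(y_0,z_0)$.

**Step 1: derivatives in $z$.** We claim that
$$\|D_zw\|_{C^\beta(B(x,1/2))}+\|D_z^2w\|_{L^\infty(B(x,1/2))}\le C. \tag{5.3}$$
Let $\partial$ be a derivative in a unit $z$-direction. Since $a_h$ does not depend on $z$, we have $L_{a_h}\partial w=\partial f$. On $B'=B(x,0.9)$, let $\varrho$ denote the distance to $\partial B'$, and let $N=\sup_{B'}\varrho\,|\partial w|<\infty$.

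Fix $x'\in B'$, write $\varrho=\varrho(x')$, and let $0<\eta<1/4$. By (E2), the oscillation of $\partial w$ on $B(x',\eta\varrho)$ is at most $C\eta^\beta(N/\varrho+1)$. By the mean value theorem, $|\partial w|\le2/(\eta\varrho)$ somewhere in that ball. Hence $N\le2/\eta+C\eta^\beta(N+1)$, and a small fixed $\eta$ gives $N\le C$.

Repeating the argument with $\partial w$ in place of $w$, on a smaller ball, bounds $D_z^2w$. The Hölder bound in (5.3) follows from (E2).

**Step 2: ranks $0$ and $1$.** If $m=0$, then $D^2w$ is bounded and $\|b-a_h\|\le h$, so $|\mathcal E_x(w,\Omega)|\le Ch$.

Let $m=1$. After rescaling a ball of radius $h$ to unit size, $a_h$ has bounded Lipschitz constant. Apply (E3) on such a ball to $\partial w$ minus its value at the centre, and use (5.3). This gives $|\nabla\partial w|\le Ch^{\beta-1}$ on $\Omega$. The equation $L_{a_h}w=f$ then bounds the one remaining second derivative, $w_{yy}$. So $\|D^2w\|\le Ch^{\beta-1}$ on $\Omega$.

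Itô's formula for $(y^2+h^2)^{1/2}$ shows that the expected time spent in $\{|y|\le h\}$ before $\tau$ is at most $Ch$. Outside this strip, $\|b-a_h\|\le h$. Thus $|\mathcal E_x(w,\Omega)|\le Ch^\beta$.

**Step 3: rank $m\ge2$, away from $\{y=0\}$.** Assume the proposition for all subfamilies of $\mathcal H$ of smaller rank, with a common exponent $\alpha_0\le1$.

For a subfamily of rank $m$, the largest distance from $(y,z)$ to its members is a norm in $y$. So there is $c_0>0$ such that, for $y\neq0$, the hyperplanes meeting $B((y,z),2c_0|y|)$ form a family $\mathcal H'$ of rank less than $m$. Cells are convex, so in this ball $a$ agrees, off the hyperplanes, with a $\nu$-elliptic function constant on the cells of $\mathcal H'$. If $h\le c_0|y|$, then on the concentric ball of half the radius, $a_h$ and the notion of admissibility are the same for $\mathcal H$ and $\mathcal H'$. The chaining argument therefore gives:

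$$\text{(5.1) holds with exponent }\alpha_0\text{ for open subsets of }\{|y|>\rho\},\text{ provided }h\le s\le c_0\rho. \tag{5.4}$$

Set $\rho=h^{\alpha_0/10}$. If $\Omega$ misses $\{|y|\le2\rho\}$, then (5.4) with $s=c_0\rho$ finishes the proof. Otherwise $|y_0|\le\frac18$, and the cylinder $\{|y|\le\frac14,\ |z-z_0|\le\frac14\}$ lies in $B(x,\frac12)$.

From now on, $\mathcal L$ is the restriction of $L_{a_h}$ to functions of $y$, and $q=q(\rho,1)$.

**Step 4: oscillation across the tube.** Fix $z$ with $|z-z_0|\le\frac1{10}$, and put $W(r)=\operatorname{osc}_{|y|\le r}w(y,z)$. We show that, for some $\gamma_1\in(0,1)$,
$$W(2\rho)\le Cq\rho^{\gamma_1}. \tag{5.5}$$

For $R\le\frac14$, let $g$ solve $\mathcal Lg=0$ in $B_R$ with boundary values $w(\cdot,z)$. On the cylinder $\{|y|<R,\ |z'-z|<\frac18\}$ consider
$$H(y,z')=C_1\Big(R+\frac{|z'-z|^2}{R}\Big)+C_2\,\frac{R^2-|y|^2}{R}.$$
By (5.3) and $|w|,|g|\le1$, a large $C_1$ makes $H\ge|w-g|$ on the boundary of the cylinder. A large $C_2$ then makes $L_{a_h}H\le-1$. Since $|L_{a_h}(w-g)|\le1$, the maximum principle gives $|w(y,z)-g(y)|\le CR$ for $|y|\le R$. If $m=d$, the variable $z$ is simply absent from this argument.

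By Lemma 11(3), for $\Lambda\ge2K_0$ and $\Lambda r\le\frac14$,
$$W(r)\le C\Lambda^{-\gamma}q(r,\Lambda r)W(\Lambda r)+C\Lambda r,$$
with $C$ independent of $\Lambda$. Put $\Phi(r)=W(r)/q(r,1)$. By parts (1) and (2) of Lemma 11, we can fix $\Lambda$ so large that
$$\Phi(r)\le\tfrac12\Phi(\Lambda r)+Cr^{\nu^2}.$$
Also $\Phi\le C$ on $[\frac1{4\Lambda},\frac14]$. Choose $\gamma_1\in(0,\nu^2]$ with $\Lambda^{\gamma_1}\le\frac32$. Induction over scales gives $\Phi(r)\le Cr^{\gamma_1}$.

Finally, $G_{2\rho,1}\le G_{\rho,1}$, so Harnack's inequality gives $q(2\rho,1)\le Cq$. This proves (5.5).

**Step 5: the number of visits to the tube.** Let $G=G_{\rho,1}$, extended by $0$ to $\{|y|\le\rho\}$. Harnack's inequality gives $G\ge c_1q$ on $\{|y|=2\rho\}$. For $j=m/\nu^2$ we have $\mathcal L|y|^{-j}\ge0$, so
$$G(y)\le q\,\frac{1-(\rho/|y|)^j}{1-2^{-j}}\qquad(\rho\le|y|\le2\rho).$$
Hence there is a constant $\eta\in(0,\frac12)$ such that $G\le c_1q/2$ on $\{|y|\le(1+\eta)\rho\}$.

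Divide $[0,\tau]$ into alternating phases. An *inner* phase starts when $|Y|\le(1+\eta)\rho$, and ends when $|Y|=2\rho$ or at time $\tau$. An *outer* phase runs until the exit from $\Omega\cap\{|y|>(1+\eta)\rho\}$.

Let $N$ now be the number of inner phases. All but the last have displacement at least $\rho/2$, so $\mathbb EN\le C\rho^{-2}$. There are at most $N+1$ outer phases.

Apply (5.4) to each outer phase, with $s=\min(c_0,\eta)\rho$. It applies both to $w$ and to $G$, which satisfies $L_{a_h}G=0$ in $\{\rho<|y|<1\}$. So the total contribution of the outer phases to $\mathcal E_x(w,\Omega)$ is at most
$$C\rho^{-4}(h/\rho)^{\alpha_0}\le Ch^{\alpha_0/2} \tag{5.6}$$
in absolute value. The same bound holds for the expected total increment of $G(Y)$ during outer phases.

Each inner phase but the last increases $G(Y)$ by at least $c_1q/2$. The last decreases it by at most $1$, and its total increment over $[0,\tau]$ is at most $1$. Therefore
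$$q\,\mathbb EN\le C. \tag{5.7}$$

**Step 6: the inner phases.** An inner phase has conditional expected duration at most $C\rho^2$. At each of its two endpoints, replace $w(Y,Z)$ by $w(0,Z)$. By (5.5), this costs at most $Cq\rho^{\gamma_1}$. By Itô's formula and (5.3), the conditional expected increment of $w(0,Z)$ is $O(\rho^2)$. The same is true of the integral of $f$ over the phase.

Since $q\ge c\rho$ by Lemma 11(1), each inner phase contributes at most $Cq\rho^{\gamma_1}$ in conditional expectation. With (5.6) and (5.7), we obtain
$$|\mathcal E_x(w,\Omega)|\le C\rho^{\gamma_1}+Ch^{\alpha_0/2}.$$
This completes the induction. ∎

### 5.4 Proof of Proposition 8 in case (P)

Let $b,b'\in\mathcal N(h_0,\delta)$. Extend $a$, $b$ and $b'$ to be homogeneous of degree $0$. Then $b$ and $b'$ are $h$-admissible on $\{0<|x|<2\}$, with $h=2h_0+\delta$. Put $F=F_{\varphi_b}$ and $F'=F_{\varphi_{b'}}$, so that
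$$L_bF=\lambda(b)|x|^{-2},\qquad L_{b'}F'=\lambda(b')|x|^{-2}.$$
The function $F-F'$ is homogeneous of degree $0$, so it attains its maximum at some $u_0\in S$.

In $B=B(u_0,\frac12)$, solve $L_{a_h}w=\lambda(b)|x|^{-2}$ with $w=F$ on $\partial B$. By (3.2), (E1) and (E2), both $F$ and $w$ are bounded in $C^{\beta'}(\overline B)$ for some $\beta'>0$, uniformly in $b$ and $h$. In particular $w/C$ is normalised on $B$.

Put $s=h^{\alpha/6}$ and $\Omega=B(u_0,\frac12-s)$. Then $|w-F|\le Cs^{\beta'}$ on $\partial\Omega$. By (5.1), for each of the two diffusions with generators $L_b$ and $L_{b'}$,
$$\mathbb E_{u_0}\Big[F(\xi_\tau)-\lambda(b)\int_0^\tau|\xi_t|^{-2}dt\Big]=w(u_0)+O(h^{\alpha'})$$
for some $\alpha'>0$. For the first diffusion the left side equals $F(u_0)$. So for the second it equals $F(u_0)+O(h^{\alpha'})$.

For the second diffusion, subtract Dynkin's formula for $F'$. This gives
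$$0\ge\mathbb E_{u_0}(F-F')(\xi_\tau)-(F-F')(u_0)=\big(\lambda(b)-\lambda(b')\big)\,\mathbb E_{u_0}\!\int_0^\tau|\xi_t|^{-2}dt+O(h^{\alpha'}).$$
The last expectation is at least a constant $c>0$. Hence $\lambda(b)-\lambda(b')\le Ch^{\alpha'}$. ∎

This completes the proof of Theorem 1.

## 6. Sharpness

**Proof of Theorem 3.** Put $c_j=10/j^2$ for $j\ge21$, so that $\sum c_j\le\frac12$. All sums below are over $j\ge21$. Define
$$a=U(\theta)\,e_re_r^\top+e_\theta e_\theta^\top,\qquad U(\theta)=1-\sum_jc_j\cos(2^j\theta)\in[\tfrac12,\tfrac32].$$
Then $\omega(h)\le Ch+C\sum_jc_j\min(1,2^jh)=O(1/|\log h|)$. By (1.1), $\lambda(a)=0$.

*The state spaces.* Fix a small $\eta>0$. For $r\in\{\eta,2\eta,\dots\}$, let $j(r)$ be the least integer with $2^{j(r)}\ge r/\eta$. Let $\mathbb X_+$ consist of the points with such a radius $r$ and with angle in $2\pi2^{-j(r)}\mathbb Z$. Define $\mathbb X_-$ in the same way, with angle in $2\pi2^{-j(r)}(\mathbb Z+\frac13)$.

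Every point of the plane is within $5\eta$ of each of these sets. On $\mathbb X_\pm$,
$$\cos(2^j\theta)=s_\pm\quad\text{for all }j\ge j(r),\qquad\text{where }s_+=1,\ s_-=-\tfrac12. \tag{6.1}$$

*The transition laws.* For $x\in\mathbb X_\pm$, give the nine points $x+2ie_r+2i'e_\theta$, with $i,i'\in\{-1,0,1\}$, the product weights
$$\big(\tfrac U8,\,1-\tfrac U4,\,\tfrac U8\big)\otimes\big(\tfrac18,\,\tfrac34,\,\tfrac18\big).$$
This law has mean $x$ and covariance $a(\hat x)$, and all its weights are at least $1/128$. Now move each point by at most $5\eta$ into $\mathbb X_\pm$.

The six monomials of degree at most $2$ are linearly independent on the grid $\{-2,0,2\}^2$. So for small $\eta$, a change of $O(\eta)$ in the weights restores the total mass, mean and covariance exactly. The bound is uniform in $x$, so the weights stay positive. This defines the two chains.

*The Lyapunov function.* Put
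$$F=2+\chi(r)\log r+\sum_j\chi(2^{-j}r)\,c_j4^{-j}\cos(2^j\theta)\ge1.$$
The $j$th term vanishes unless $2^j<2r$, and its derivatives of order $i\le3$ are $O(c_j2^{j(i-2)}r^{-i})$. Hence, for large $r$,
$$F=\log r+O(1),\qquad r^2\,\nabla F\cdot a\nabla F\le2,\qquad \|D^2F\|=O(r^{-2}),\qquad\|D^3F\|=O\big(r^{-2}(\log r)^{-2}\big).$$
At most one term has $r<2^j<2r$. So (3.4) gives
$$r^2\operatorname{tr}(aD^2F)=\sum_{2^j>r}c_j\cos(2^j\theta)+O\big((\log r)^{-2}\big).$$
Since $j(r)=\log_2r+O(1)$, it follows from (6.1) that on $\mathbb X_\pm$,
$$r^2\operatorname{tr}(aD^2F)=\frac{10s_\pm\log2}{\log r}+O\big((\log r)^{-2}\big).$$

The jumps are bounded, so Taylor's formula applies with the third derivatives controlling the error. On $\mathbb X_-$, the drift of $F$ is
$$\frac{-5\log2+o(1)}{2r^2\log r},$$
which is negative for large $r$. On $\mathbb X_+$, the drift of $1/F$ is at most
$$\frac{-10\log2+4+o(1)}{2r^2F^2\log r},$$
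which is also negative for large $r$. By Lemma 4, the chain on $\mathbb X_-$ is recurrent and the chain on $\mathbb X_+$ is transient. ∎

**The condition on $\varepsilon$.** In cases (G) and (C), $o(1/\log r)$ cannot be replaced by $O(1/\log r)$, as is familiar from the one-dimensional theory. Take a planar zero-drift chain with bounded jumps whose covariance, for large $r$, is $(1-10/\log r)\,e_re_r^\top+e_\theta e_\theta^\top$. Then $a=I$ and $\lambda(a)=0$. The drift of $1/\log r$ is $(-4+o(1))r^{-2}(\log r)^{-3}$, so the chain is transient.

**Some regularity of $a$ is necessary.** In the construction of the two chains, take instead $U(\theta)=\frac12$ when $\theta/2\pi$ is a dyadic rational, and $U(\theta)=\frac32$ otherwise. The chain on $\mathbb X_+$ sees only the first value, and the chain on $\mathbb X_-$ sees only the second. By case (G), the first is transient and the second is recurrent. So (H1) and (H2) alone admit no classification in terms of $a$.
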